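\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hG}{\widehat G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cW}{\mathcal W}
\newcommand{\ol}{\overline}

\begin{document}

\subjclass{Primary 20E26, 20F65. Secondary 20E18, 57K20}

\title[Separability under automorphisms]{Subgroup conjugacy separability under\\ all automorphisms of a surface group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a closed orientable surface of genus at least two. We prove that distinct $\Aut(G)$-orbits of finitely generated subgroups can be told apart in a finite quotient of $G$. The analogous statement about moving one subgroup into another is false: some finitely generated subgroup contains no simple loop, although each of its finite index overgroups contains one. That statement becomes true if the target subgroup is malnormal and contains no simple loop.
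\end{abstract}

\maketitle

\section{Introduction}

A group $G$ will be called {\it subgroup conjugacy separable under automorphisms} (Aut-SCS) if it has the following property:

\medskip
Whenever finitely generated subgroups $H_1,H_2$ satisfy $\alpha(H_1)\neq H_2$ for all $\alpha\in\Aut(G)$, some homomorphism $p$ from $G$ onto a finite group satisfies $p(\alpha(H_1))\neq p(H_2)$ for all $\alpha\in\Aut(G)$.
\medskip

Replacing $\neq$ by $\not\leqslant$ in both places, we get the property Aut-SICS. If only inner automorphisms are allowed, the two properties become subgroup conjugacy separability (SCS) and subgroup into conjugacy separability (SICS). The new difficulty is that one finite quotient has to serve for infinitely many conjugacy classes of subgroups.

SCS was established for virtually polycyclic groups in~\cite{GS} and for free groups in~\cite{BG}. O.~Bogopolski and K.-U.~Bux proved:

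\begin{thm}\label{BB} {\rm (see \cite{BB})}
Closed orientable surface groups are SCS and SICS.
\end{thm}

This was extended to limit groups, to hyperbolic 3-manifold groups, and to quasiconvex subgroups of torsion-free hyperbolic virtually special groups \cite{CZ1,CZ2,BB2}. Work on the full automorphism group has mostly concerned elements. Primitive elements of free groups were treated in~\cite{PP}, and simple loops on surfaces in~\cite{BZ,WX}. Recently X.~Xu~\cite{X2} proved that the $\Aut(G)$-orbit of every element of a surface group $G$ is profinitely closed, using his rigidity theorem for hyperbolic 3-manifolds~\cite{X1}. For a subgroup, only the image as a set is given, with no control over generators; see~\cite{Si} for this distinction in free groups.

From now on, $S$ is a closed oriented hyperbolic surface and $G=\pi_1(S)$. Our main result is:

\begin{thm}\label{main}
The group $G$ is Aut-SCS.
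\end{thm}

Thus finite quotients classify the coverings of $S$ with finitely generated fundamental group, up to homeomorphisms of $S$.

In~\cite{BB}, SCS is deduced from SICS. This route is not available here. By a {\it simple loop} we mean a nontrivial element of $G$ that is freely homotopic to a simple closed curve.

\begin{thm}\label{counter}
The group $G$ is not Aut-SICS. There are a simple loop $e$ and a finitely generated subgroup $H$ without simple loops such that every finite index subgroup containing $H$ contains an automorphic image of~$e$.
\end{thm}

Malnormality of $H$ rules out such behaviour.

\begin{thm}\label{into}
Let $A,H\leqslant G$ be finitely generated, where $H$ is malnormal and contains no simple loop. If no automorphism of $G$ maps $A$ into $H$, then $H$ lies in a finite index subgroup into which no automorphism maps $A$.
\end{thm}

Theorem~\ref{counter} has a short proof by Galois conjugation, a source of profinite coincidences that goes back to Serre~\cite{Se}. The other two theorems rest on Proposition~\ref{rigid}: a limit of mapping classes that matches two systems of closed geodesics is discrete on the subsurfaces they fill. Rigidity of this kind is central to~\cite{X1,X2}. We give a two-dimensional proof for arbitrary systems. It uses the idea, found in~\cite{Tu,BZ}, of reading off crossings from intersection numbers in coverings. The rest of the surface is handled by a theorem of M.~Boggi~\cite{Bo}. Technical lemmas are collected in two appendices.

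We do not know whether Theorem~\ref{into} holds for all malnormal $H$, and we do not treat free groups.

\section{Auxiliary statements}

Let $\hG$ be the profinite completion of $G$. A bar denotes closure in $\hG$. For an open subgroup $U\leqslant\hG$, let $S_U$ be the covering of $S$ with group $U\cap G$. We use the following facts, in which all subgroups of $G$ are finitely generated.

\begin{enumerate}
\item[(F1)] Every compact subset of the covering of $S$ with group $H$ embeds in an intermediate finite covering~\cite{Sc}. In particular, $\ol H\cap G=H$ and $\ol H\cong\widehat H$.
\item[(F2)] Every product $g_0H_1g_1\cdots H_ng_n$ with $g_i\in G$ is closed in the profinite topology of $G$~\cite{Mi}.
\item[(F3)] Suppose that $H_1,\dots,H_n$ is a malnormal family, that is, $H_i\cap gH_jg^{-1}\neq1$ only if $i=j$ and $g\in H_i$. Then $\ol H_1,\dots,\ol H_n$ is a malnormal family in $\hG$~\cite[Section~3]{WZ}.
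\item[(F4)] If $\ol H_1$ is conjugate to (or into) $\ol H_2$ in $\hG$, then $H_1$ is conjugate to (or into) $H_2$ in $G$. This is Theorem~\ref{BB}.
\end{enumerate}

By (F3), if $Z$ is a maximal cyclic subgroup of $G$, then $\ol Z\cong\hZ$ is the centralizer of each of its nontrivial elements.

Let $\bA$ be the closure, in the profinite group $\Aut(\hG)$, of the group of orientation preserving automorphisms of $G$. It contains all inner automorphisms of $\hG$. Each $\varphi\in\bA$ agrees with a mapping class modulo any given open characteristic subgroup. Hence it carries the intersection form on $H_1(S_U;\hZ)=H_1(U;\hZ)$ to that of $S_{\varphi(U)}$.

\begin{lem}\label{compact}
Suppose that for every finite quotient $p$ of $G$ there is $\alpha\in\Aut(G)$ with $p(\alpha(H_1))=p(H_2)$. Then, after replacing $H_1$ by an automorphic image, there is $\varphi\in\bA$ with $\varphi(\ol H_1)=\ol H_2$. The same holds with $\leqslant$ in place of $=$.
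\end{lem}

{\it Proof.} Choose such automorphisms along a cofinal chain of finite quotients. Pass to a convergent subsequence whose terms have the same effect on the orientation. If they reverse it, precompose with a fixed orientation reversing automorphism. \hfill$\Box$

\medskip
Put $k=\Z/2\Z$. A {\it measure} on a profinite set $X$ is a finitely additive $k$-valued function on its clopen subsets. Measures form a vector space $k[[X]]$ and can be pushed forward along continuous maps. We call a measure {\it finite} if its support is finite. The finite measures form the subspace $k[X]$ spanned by the points of $X$.

\section{Surface groups are not Aut-SICS}

Choose an incompressible four-holed sphere in $S$. Its group $F\leqslant G$ has a basis $x_1,x_2,x_3$ such that $x_1,x_2,x_3,x_1x_2x_3$ are the boundary loops and $d=x_1x_2$, $e=x_2x_3$ are simple. Cutting along $d$ gives
$$F=P_1*_DP_2,\qquad P_1=\langle d,x_2\rangle,\quad P_2=\langle d,x_3\rangle,\quad D=\langle d\rangle .$$

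\begin{lem}\label{galois}
The closure in $\hG$ of the $\Aut(G)$-orbit of $e$ contains a product $y_2y_3$, where $y_2$ is conjugate to $x_2$ in $\ol P_1$, $y_3$ is conjugate to $x_3$ in $\ol P_2$, and $\ol{\langle y_2\rangle}\cap\ol Dx_2\ol D=\emptyset$.
\end{lem}

{\it Proof.} View $\ol F$ as the geometric fundamental group of the curve $\mathbb P^1\setminus\{0,1,\infty,t\}$, where $t$ varies in $B=\mathbb P^1_{\mathbb Q}\setminus\{0,1,\infty\}$. The \'etale fundamental group of $B$ acts on $\ol F$ by outer automorphisms. Its geometric part acts by limits of pure mapping classes.

Let $\tau\in\operatorname{Gal}(\ol{\mathbb Q}/\mathbb Q)$. A tangential base point at the cusp of $B$ where $d$ is pinched lifts $\tau$ to this fundamental group. By~\cite{IN}, the lift acts as an automorphism $\tau_d$ which preserves $\ol P_1$ and $\ol P_2$. On each of them $\tau_d$ is the usual action of $\tau$ on the fundamental group of the thrice-punctured line, based at the puncture $d$.

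Take $\tau\neq1$ fixing all roots of unity. Then $\tau_d(d)=d$, and $y_2=\tau_d(x_2)$, $y_3=\tau_d(x_3)$ are conjugates as stated. In the same way, the cusp where $e$ is pinched gives an automorphism $\tau_e$ that fixes the conjugacy class of $e$. Two lifts of $\tau$ differ by a geometric element, and pure mapping classes extend to $S$. So $y_2y_3=\tau_d(e)$ lies in the closure of the orbit of $e$.

Suppose that $y_2^{\,s}=d^ix_2d^j$ with $s,i,j\in\hZ$. Abelianizing $\ol P_1$ gives $s=1$ and $j=-i$. Then $\tau_d$ is inner on $\ol P_1$. This contradicts Belyi's theorem~\cite{Be} that the outer Galois action on this group is faithful. \hfill$\Box$

\medskip
{\it Proof of Theorem~\ref{counter}.} By Lemma~\ref{galois} and compactness, $P_1$ has a finite index subgroup $K_1$ with
$$y_2\in\ol K_1,\qquad K_1\cap Dx_2^{\pm1}D=\emptyset.\eqno(3.1)$$
Write $K_1\cap D=\langle d^n\rangle$, and let $K_2$ be the kernel of the map $P_2\to\Z/n\Z$, $d\mapsto1$, $x_3\mapsto0$. Then $y_3\in\ol K_2$ and $K_2\cap D=K_1\cap D$.

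Let $H$ consist of the elements of $\langle K_1,K_2\rangle$ whose class in $H_1(F;k)$ is $0$ or $x_2+x_3$. It is finitely generated, and $y_2y_3\in\ol H$. The closure of a finite index overgroup of $H$ is an open set containing $y_2y_3$. So that overgroup contains an automorphic image of $e$.

Suppose that $h\in H$ is a simple loop. It is then simple in the four-holed sphere. Its homology class shows that it is neither a boundary curve nor $d$. So it crosses $d$, and it meets the first pair of pants in essential simple arcs from $d$ to $d$. There is one such arc up to isotopy. Hence every cyclically reduced conjugate of $h$ has a $P_1$-syllable, and all these syllables lie in $Dx_2^{\pm1}D$. But $K_1\cap D=K_2\cap D$, so $h$ has a cyclically reduced conjugate with syllables in $K_1\setminus D$ and $K_2\setminus D$. This contradicts~(3.1). \hfill$\Box$

\section{Systems of geodesics}

\subsection{Notations}
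A {\it system} is a finite set $\cW$ of primitive unoriented closed geodesics in $S$. Let $\cL$ be the set of their lifts to $\mathbb H^2$, which we call {\it lines}, and let $Z_\ell\leqslant G$ be the stabilizer of a line $\ell$. The $G$-set $\cL$ is dense in the profinite $\hG$-set
$$\hL=\bigsqcup_{\ell\in G\backslash\cL}\hG/\ol Z_\ell .$$
By (F3), the stabilizers of distinct points of $\hL$ intersect trivially. Together with (F2), applied to $Z_\ell Z_m$, this gives:
$$\text{\it if $\ell\neq m$ are in $\cL$, $z\in\ol Z_\ell$ and $zm\in\cL$, then $z\in Z_\ell$.}\eqno(4.1)$$

For $\ell\in\cL$, let $\Cr(\ell)\subseteq\hL$ be the set of $\ol Z_\ell$-translates of the lines that cross $\ell$. It consists of finitely many free $\ol Z_\ell$-orbits, one for each $Z_\ell$-orbit of such lines. By (4.1), a line of $\cL$ belongs to $\Cr(\ell)$ only if it crosses $\ell$. For $g\in\hG$ put $\Cr(g\ell)=g\Cr(\ell)$.

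Fix a point $o\in\mathbb H^2$ on no line. For $g\in G$, let $\delta(g)\in k[\cL]$ be the sum of the lines that separate $o$ from $go$. Then $\delta(gh)=\delta(g)+g\delta(h)$, and $\delta$ extends to a continuous cocycle $\delta:\hG\to k[[\hL]]$.

\begin{lem}\label{powers}
Let $\ell\in\cL$ and $z\in\ol Z_\ell$.
\begin{enumerate}
\item[{\rm 1)}] Up to a finite measure, $\delta(z)$ is supported in $\Cr(\ell)$.
\item[{\rm 2)}] If $\Cr(\ell)\neq\emptyset$ and $\delta(z)$ is finite, then $z\in Z_\ell$.
\item[{\rm 3)}] If $z$ generates $\ol Z_\ell$ topologically, then the image of $\delta(z)$ in $k[[\ol Z_\ell\backslash\hL]]$ has support $\ol Z_\ell\backslash\Cr(\ell)$.
\end{enumerate}
\end{lem}

{\it Proof.} Let $Z_\ell=\langle w\rangle$ and $z=w^s$ with $s\in\hZ$. Let $\kappa$ be a sum of representatives of the $Z_\ell$-orbits of lines crossing $\ell$. Counting intersections in the annulus $Z_\ell\backslash\mathbb H^2$ shows that $\delta(w)=\kappa+(w-1)\nu$ for some $\nu\in k[\cL]$.

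The map $n\mapsto1+w+\dots+w^{n-1}$ extends to a continuous map $s\mapsto\theta_s$ from $\hZ$ to $k[[\ol Z_\ell]]$, and $(w-1)\theta_s=w^s-1$. Hence
$$\delta(z)=\theta_s\kappa+(z-1)\nu .$$
This gives 1). The total mass of $\theta_s$ is $s$ modulo $2$, which gives 3). Under the assumptions of 2), $\theta_s$ is finite. Then $w-1$ divides $w^s-1$ in the abstract group ring $k[\ol Z_\ell]$, so $s\in\Z$. \hfill$\Box$

\subsection{Matching two systems}
We say that $\varphi\in\bA$ {\it matches} $\cW_1$ with $\cW_2$ if it maps the set of stabilizers of points of $\hL_1$ onto the corresponding set for $\hL_2$. Then $\varphi$ induces an equivariant homeomorphism $\hL_1\to\hL_2$, also denoted by $\varphi$.

Write $\cL,\hL,\delta$ for the data of $\cW_1$, and pull back the data of $\cW_2$:
$$G'=\varphi^{-1}(G),\qquad\cL'=\varphi^{-1}(\cL_2),\qquad\delta'=\varphi_*^{-1}\circ\delta_2\circ\varphi .$$
All statements about $(G,\cL,\delta)$ above also hold for $(G',\cL',\delta')$.

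\begin{lem}\label{cocycle}
For every $x\in\hG$, the measures $\delta(x)$ and $\delta'(x)$ have the same image on $\ol{\langle x\rangle}\backslash\hL$. The sets $\Cr(\ell)$, $\ell\in\hL$, are the same for $\cL$ and for $\cL'$.
\end{lem}

{\it Proof.} Let $U\geqslant\ol Z_\ell$ be open. The component of $\delta$ on the orbit of $\ell$ defines a class in $H^1(\hG;k[\hG/U])=H^1(S_U;k)$. This class is Poincar\'e dual to the closed curve $Z_\ell\backslash\ell$, that is, to the image of the nonzero element of $H_1(\ol Z_\ell;k)$. Since $\varphi$ respects intersection forms, $\delta'$ defines the same class. Passing to the limit over $U$, we see that $\delta-\delta'$ is a coboundary. This proves the first statement.

We have $\delta(gzg^{-1})=g\delta(z)+(1-gzg^{-1})\delta(g)$. So Lemma~\ref{powers}.3) describes $\Cr(\ell)$ for every point $\ell\in\hL$, and the second statement follows from the first. \hfill$\Box$

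\medskip
A connected component of the union of the curves of a system is either a simple closed curve or contains a crossing. We call it {\it simple} or {\it crossed} accordingly. The {\it group} of a component is the stabilizer in $G$ of a component of its preimage in $\mathbb H^2$.

\begin{prop}\label{rigid}
Suppose that $\varphi\in\bA$ matches $\cW_1$ with $\cW_2$, and let $P$ be the group of a crossed component of $\cW_1$. Then the abstract group $\varphi(P)$ is conjugate in $\hG$ to the group of a crossed component of $\cW_2$.
\end{prop}

{\it Proof.} We first prove:

\medskip
{\it Claim.} If two lines $\ell,m\in\cL\cap\cL'$ cross, then every line $m'\in\cL$ that crosses $\ell$ lies in $\cL'$.
\medskip

Assume $m'\neq m$. By Lemma~\ref{cocycle}, $m'=zn$ with $z\in\ol Z_\ell$ and $n\in\cL'$. Choose $u\in Z_m$ and $v\in Z_{m'}$ as in Lemma~\ref{overlap}, and put $d=uv$. The element $v_0=z^{-1}vz$ fixes $n$, and the cocycle identity gives
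$$\delta'(d)=\delta'(u)+uz\,\delta'(v_0)+u\,\delta'(z)+d\,\delta'(z).\eqno(4.2)$$

Push this equation forward to $\ol{\langle d\rangle}\backslash\hL$. The left side becomes finite by Lemma~\ref{cocycle}, because $\delta(d)$ is finite. The last term may be replaced by $\delta'(z)$. By Lemma~\ref{powers}.1) for the lines $m,n,\ell\in\cL'$, the four terms are then supported, up to finite measures, in
$$\Cr(m),\qquad\Cr(um'),\qquad\Cr(u\ell),\qquad\Cr(\ell).$$
By Lemma~\ref{overlap}, outside a finite subset the projection embeds $\Cr(\ell)$ disjointly from the images of the other three sets. So nothing can cancel $\delta'(z)$ there, and $\delta'(z)$ is finite. Lemma~\ref{powers}.2) gives $z\in G'$. Hence $m'\in\cL'$, which proves the claim.

\medskip
Let $\cL_0\subseteq\cL$ be the connected set of lines with stabilizer $P$, and take crossing lines $\ell,m\in\cL_0$. By Lemma~\ref{cocycle}, after composing $\varphi$ with an inner automorphism we may assume that $\ell,m\in\cL'$. The claim gives $\cL_0\subseteq\cL'$. By symmetry, $\cL_0$ is a whole connected component of $\cL'$.

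For $g\in P$, choose $g'\in G'$ with $g'\ell=g\ell$. Then $(g')^{-1}g$ fixes $\ell$ and sends $m$ into $\cL'$, so it lies in $G'$ by (4.1). Thus $P\leqslant G'$. By symmetry, $P$ is the stabilizer of $\cL_0$ in $G'$. \hfill$\Box$

\section{From profinite automorphisms to mapping classes}

Let $\Gamma\leqslant\Out(\hG)$ be the mapping class group of $S$. We regard a curve as a conjugacy class of $\hG$ up to inversion. For a multicurve $\sigma$, let $\Gamma_\sigma$ be the subgroup that fixes each curve of $\sigma$ together with its orientation.

\begin{thm}\label{boggi} {\rm (see \cite[Theorems 4.2 and 4.5]{Bo})}
\begin{enumerate}
\item[{\rm 1)}] If an element of the closure of $\Gamma$ sends a multicurve $\sigma_1$ to a multicurve $\sigma_2$, then it is a limit of mapping classes that do so.
\item[{\rm 2)}] The closure of $\Gamma_\sigma$ maps by restriction to $\prod_W\Out(\widehat{\pi_1(W)})$, where $W$ runs over the components of $S\setminus\sigma$. The kernel is the closure of the group generated by the Dehn twists about $\sigma$.
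\end{enumerate}
\end{thm}

Each crossed component of a system $\cW$ fills a subsurface, which is the convex core of its group. These subsurfaces have embedded, disjoint interiors. Their boundary curves and the simple components of $\cW$ form a multicurve $\sigma(\cW)$.

Let $M(\cW)\leqslant\Aut(G)$ consist of the automorphisms whose mapping class lies in $\Gamma_{\sigma(\cW)}$ and is trivial on each filled subsurface. Such an automorphism fixes every curve of $\cW$, and acts on the group of each crossed component as a conjugation.

\begin{prop}\label{realize}
Suppose that $\varphi\in\bA$ matches $\cW_1$ with $\cW_2$ and sends each simple component of $\cW_1$, as a curve, to a curve of $\cW_2$. Then there is $\gamma\in\Aut(G)$ such that $\gamma^{-1}\varphi$ lies in the closure of $M(\cW_1)$.
\end{prop}

{\it Proof.} If $\cW_1$ fills $S$, then Proposition~\ref{rigid} and (F1) show that $\varphi(G)$ is conjugate to $G$, and we are done.

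Otherwise put $\sigma=\sigma(\cW_1)$. By Lemma~\ref{cocycle}, simple components correspond to simple components. By Proposition~\ref{rigid} and Lemma~\ref{boundary}, the boundaries of the filled subsurfaces correspond as well. So $\varphi(\sigma)=\sigma(\cW_2)$. The group $\Gamma_\sigma$ has finite index in the stabilizer of $\sigma$. Hence Theorem~\ref{boggi}.1) gives $\gamma$ such that the class of $\psi=\gamma^{-1}\varphi$ lies in the closure of $\Gamma_\sigma$.

Let $W$ be a filled subsurface with group $P$. Adjust $\psi$ by an inner automorphism so that it preserves $\ol P$ and induces there its restriction to $W$. By Proposition~\ref{rigid}, $\psi(P)$ is conjugate to a subgroup of $G$. By (F4), we can take this subgroup to be $P$. The conjugating element normalizes $\ol P$, so it lies in $\ol P$ by Lemma~\ref{normalizer}.

Thus the restriction of $\psi$ to $W$ is represented by an automorphism of $P$. Since $P$ is conjugacy separable, this automorphism fixes the conjugacy class of each boundary loop. So it is induced by a mapping class of $W$. Changing $\gamma$ by an element of $\Gamma_\sigma$, we make all these restrictions trivial. Now apply Theorem~\ref{boggi}.2). \hfill$\Box$

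\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{compact}, we assume that $\varphi(\ol H_1)=\ol H_2$ with $\varphi\in\bA$, and we look for an automorphism of $G$ that takes $H_1$ to $H_2$. If $H_1$ is trivial or of finite index, any good enough approximation of $\varphi$ does this. Two cases remain.

\medskip
{\it Case 1.} Suppose that $H_1$ is noncyclic and of infinite index.

Then so is $H_2$. Let $\cW_i$ be the system of primitive geodesics covered by the boundary of the convex core of $H_i$. By Lemma~\ref{boundary}, $\varphi$ sends boundary loops to conjugates of boundary loops. Passing to centralizers, we get the same for their primitive roots. So Proposition~\ref{realize} gives $\gamma$ with $\gamma^{-1}\varphi=\lim\mu_n$, where $\mu_n\in M(\cW_1)$.

Triangulate $S$ so that $\cW_1$ lies in the 1-skeleton. The convex cores of the groups $\mu_n(H_1)$ have the same area, and their boundaries map into $\cW_1$. Hence each of them is tiled by a bounded number of lifted triangles. So the groups $\mu_n(H_1)$ fall into finitely many conjugacy classes.

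Passing to a subsequence, we may assume that they are all conjugate to $\mu_1(H_1)$. Then the closures of $\gamma^{-1}(H_2)$ and $\mu_1(H_1)$ are conjugate in $\hG$. By (F4), $H_2$ is conjugate to $\gamma\mu_1(H_1)$ in $G$.

\medskip
{\it Case 2.} Suppose that $H_i=\langle w_i^{n_i}\rangle$, where $n_i>0$ and $w_i$ is not a proper power.

Passing to centralizers gives $n_1=n_2$ and $\varphi(w_1)=w_2^\lambda$ with $\lambda\in\hZ^\times$. So $\varphi$ matches $\{w_1\}$ with $\{w_2\}$. If $w_1$ is not simple, we conclude by Proposition~\ref{realize} and (F4).

If $w_1$ is simple, then so is $w_2$ by Lemma~\ref{cocycle}, and it suffices to compare topological types. A simple curve separates exactly when it vanishes in $V=H_1(S;k)$. In that case it has a class in
$$\bigl([G,G]/[G,[G,G]]\bigr)\otimes k\cong\Lambda^2V/\langle\omega\rangle,$$
where $\omega$ is the symplectic tensor. The two representatives of this class in $\Lambda^2V$ have ranks equal to twice the genera of the two sides. These data are preserved by $\bA$ and by odd powers. So $w_1$ and $w_2$ have the same type. \hfill$\Box$

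\section{Proof of Theorem~\ref{into}}

Let $H$ be as in the theorem. The main step is:

\begin{prop}\label{discrete}
Let $a$ generate a maximal cyclic subgroup of $G$, let $\varphi\in\bA$, and suppose that $c=\varphi(a)$ lies in $\ol H$. Then $C=\ol{\langle c\rangle}$ contains a conjugate of a nontrivial element of $H$.
\end{prop}

In the next three subsections we assume that this fails and derive a contradiction. In particular, $H$ is noncyclic. It has infinite index, since a malnormal subgroup of finite index equals $G$.

\subsection{Periods of cuts}
Let $\Sigma$ be the convex core of $H$, with universal cover $\widetilde\Sigma\subset\mathbb H^2$. Let $T\subset\widetilde\Sigma$ be the tree covering a spine of $\Sigma$. For $U$ open in $\ol H$ and containing $C$, put $Y_U=(U\cap H)\backslash T$. Let $z_U$ be the cycle modulo $2$ in this graph that represents $c$.

The conjugacy class in $\ol H$ of a nontrivial element of $H$ is compact and misses $C$. So it misses every small enough $U$. Also, the nonzero homomorphism $C\to k$ extends to every small enough $U$. Hence
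$$\text{\it as $U$ shrinks to $C$, the girth of $Y_U$ tends to infinity and $z_U\neq0$.}\eqno(7.1)$$

A {\it cut} is a function $f$ from the vertices of $T$ to $k$ whose coboundary $df$ is a finite set of edges. For $x\in H$, let $\mu_f(Ux)$ be the number modulo $2$ of edges $e\in df$ such that $xe$ projects into $z_U$. The cycles $z_U$ are compatible under projection, so this defines a measure $\mu_f$ on $X=C\backslash\ol H$.

The map $f\mapsto\mu_f$ is linear. It vanishes on constants and on functions of finite support. So we may view $f$ as a locally constant function on the limit set $\partial H$. For $h\in H$, the measure $\mu_{hf}$ is a translate of $\mu_f$.

\begin{lem}\label{algebra}
For any cuts $f,f'$, we have $\supp\mu_{ff'}\subseteq\supp\mu_f\cup\supp\mu_{f'}$.
\end{lem}

{\it Proof.} Let $B$ be a finite subtree containing $df$ and $df'$. By (7.1), all translates of $B$ embed in $Y_U$ once $U$ is small. It suffices to show that $\mu_{ff'}(Ux)=0$ whenever $U$ is that small and $Ux$ misses both supports.

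The images of $x\,df$ and $x\,df'$ are cocycles on $Y_U$ that vanish on $z_U$. So their common kernel $U'\leqslant U$ contains $C$. On $Y_{U'}$ they become the coboundaries of functions $F$ and $F'$.

Over the image of $xB$ lie disjoint copies $B_j$ of $B$, one for each coset $U'x_j\subseteq Ux$. On $B_j$ we have $F=f+a_j$ and $F'=f'+a_j'$ with constants $a_j,a_j'$. The coboundary of $FF'$ is supported on these copies. Evaluating it on the cycle $z_{U'}$, we get
$$0=\sum_j\bigl(\mu_{ff'}+a_j\mu_{f'}+a_j'\mu_f\bigr)(U'x_j)=\mu_{ff'}(Ux).\eqno\Box$$

\subsection{The self-intersection measure}
Let $V\geqslant C$ be open in $\hG$. The components of $S_V\times_SS_V$ are indexed by $V\backslash\hG/V$. To each component assign the intersection number of the two pullbacks of $[c]\in H_1(S_V;k)$.

Equivalently, represent $[c]$ by two cycles whose images in $S$ are transverse, and count their crossings in $S$ according to the double coset. This description shows that the numbers are compatible as $V$ shrinks. They define a measure $I(c)$ on $C\backslash\hG/C$.

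For $a$ in place of $c$, the same two curves in $S$ serve for every $V$, so $I(a)$ is finite. The construction is invariant under mapping classes, and hence under $\bA$. Therefore $I(c)$ is finite.

Let $g\in G\setminus H$ with $\widetilde\Sigma\cap g\widetilde\Sigma\neq\emptyset$. There are finitely many double cosets $HgH$ of such elements. By malnormality, $\partial H$ and $g\,\partial H$ are disjoint. They split into clopen pieces
$$I_1,\ gJ_1,\ I_2,\ gJ_2,\ \dots,\ I_m,\ gJ_m$$
that follow each other in this order around the circle, and $\widetilde\Sigma\cap g\widetilde\Sigma$ is a compact $2m$-gon. Let $f_j$ be the indicator of $I_1\cup\dots\cup I_j$, and let $f_j'$ be the indicator of $J_j$.

\begin{lem}\label{tensor}
The measure $t_g=\sum_j\mu_{f_j}\otimes\mu_{f_j'}$ on $X\times X$ is finite.
\end{lem}

{\it Proof.} We compute $I(c)$ at level $V$ with cycles in the covering $\Sigma_U$ of $\Sigma$, where $U=V\cap\ol H$. The components of $\Sigma_U\times_S\Sigma_U$ over the diagonal of $\Sigma\times_S\Sigma$ contribute only to double cosets that meet $\ol H$.

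Every other component is a copy of one of the polygons. It is indexed by $g$ and two cosets $Ux,Uy$, and it contributes to $Vxgy^{-1}V$. In this polygon the first cycle ends on the sides facing the $I_j$, and the second on the sides facing the $gJ_j$. As a relative cycle, the first is homologous to the sum over $j$ of $\mu_{f_j}(Ux)$ times the side facing $gJ_j$. So the intersection number is $\sum_j\mu_{f_j}(Ux)\mu_{f'_j}(Uy)$.

By (F2), distinct double cosets $HgH$ have disjoint closures. Hence the restriction of $I(c)$ to $C\backslash\ol Hg\ol H/C$ is the image of $t_g$ under the map $(Cx,Cy)\mapsto Cxgy^{-1}C$. This map is injective by (F3), and $I(c)$ is finite. \hfill$\Box$

\subsection{Proof of Proposition~\ref{discrete}}
By Lemma~\ref{algebra}, the functions $f$ with $\mu_f$ finite form an $H$-invariant algebra $\mathcal B$ of locally constant functions on $\partial H$.

Suppose that $\mathcal B$ separates points. By compactness it then contains every locally constant function, in particular the cut defined by any one edge of $T$. So the number of edges of $z_U$ is bounded independently of $U$. This contradicts~(7.1).

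Thus some geodesic has its two endpoints in $\partial H$ and not separated by $\mathcal B$. Let $R\subseteq\widetilde\Sigma$ be the union of all such geodesics. It is closed and $H$-invariant.

\medskip
{\it Claim.} $R\cap gR=\emptyset$ for every $g\in G\setminus H$.
\medskip

We may assume that $\widetilde\Sigma$ meets $g\widetilde\Sigma$. Let $(\xi,\eta)$ and $(\xi',\eta')$ be two of these geodesics. The functional $f\mapsto f(\xi)+f(\eta)$ vanishes on $\mathcal B$. So there is a linear functional $p$ on $k[[X]]$ that vanishes on $k[X]$ and satisfies $p(\mu_f)=f(\xi)+f(\eta)$. Define $p'$ from $(\xi',\eta')$ in the same way.

The algebraic tensor square of $k[[X]]$ embeds in $k[[X\times X]]$. So Lemma~\ref{tensor} gives $t_g\in k[X]\otimes k[X]$, and
$$0=(p\otimes p')(t_g)=\sum_j\bigl(f_j(\xi)+f_j(\eta)\bigr)\bigl(f_j'(\xi')+f_j'(\eta')\bigr).$$
The right side counts, modulo $2$, how many of $g\xi',g\eta'$ lie on one side of $(\xi,\eta)$. Hence $(\xi,\eta)$ and $(g\xi',g\eta')$ do not cross. They are distinct because the limit sets are disjoint. This proves the claim.

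\medskip
The covering map $H\backslash\mathbb H^2\to S$ is therefore injective on the compact set $H\backslash R$. So it is injective on a compact subsurface that is a neighborhood of this set. Some component $O$ of that subsurface contains a complete geodesic, so $\pi_1(O)$ has nontrivial image in $H$. Since $\pi_1(O)$ is generated by simple closed curves, $H$ contains a simple loop. This is a contradiction. \hfill$\Box$

\subsection{End of the proof}
By Lemma~\ref{compact}, we assume that $\varphi(A)\leqslant\ol H$ with $\varphi\in\bA$ and $A\neq1$. We have to move $A$ into $H$.

Let $Z$ be a maximal cyclic subgroup of $G$ with $Z\cap A\neq1$. By (F3), $\varphi(Z)\leqslant\ol H$. By Proposition~\ref{discrete}, $\varphi(\ol Z)$ is conjugate to the closure of a maximal cyclic subgroup of $G$ that lies in $H$. So $\varphi$ matches any system of geodesics coming from $A$ with a system coming from $H$. By Lemma~\ref{cocycle}, none of these geodesics is simple.

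We choose such a system $\cW$ with just one component, whose group $P$ contains $A$. If $A$ is cyclic, its geodesic will do. Otherwise take the axis $\ell$ of an element of $A$ that is not peripheral in the convex core of $A$. The endpoint pairs of axes of $A$ are dense in $\partial A\times\partial A$. So for each generator $a_i$ of $A$, the lines $\ell$ and $a_i\ell$ either meet or are both crossed by an axis of $A$. Let $\cW$ consist of the images of $\ell$ and of these finitely many axes.

Proposition~\ref{realize} gives $\gamma\in\Aut(G)$ such that $\gamma^{-1}\varphi$ acts on $P$ as conjugation by an element of $\hG$. Thus $\gamma(A)$ is conjugate into $\ol H$ in $\hG$. By (F4), it is conjugate into $H$ in $G$. \hfill$\Box$

\section{Appendix A: Products of profinite powers}

The first lemma is a profinite form of the big powers lemma of G.~Baumslag~\cite{Ba}.

\begin{lem}\label{big}
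Let $\ell_1,\dots,\ell_r$ be axes of elements of $G$, and let $x_i\in\ol Z_{\ell_i}$. Suppose that $x_1\cdots x_r\in G$ but some $x_i\notin G$. Then there are $i<j$ such that $x_{i+1},\dots,x_{j-1}\in G$ and $\ell_i=x_{i+1}\cdots x_{j-1}\ell_j$.
\end{lem}

{\it Proof.} Collecting the factors that lie in $G$, we get an equation
$$g_0w_1^{s_1}g_1\cdots w_q^{s_q}g_q=1$$
with $q\geqslant1$, $g_i\in G$, $1\neq w_i\in G$ and $s_i\in\hZ\setminus\Z$. If the conclusion fails, then $w_i$ and $g_iw_{i+1}g_i^{-1}$ have different axes for every $i<q$. By ping-pong there is $n_0$ such that the product is nontrivial for all integer exponents of absolute value at least $n_0$.

Choose $N$ so that no $s_i$ is congruent modulo $N$ to an integer of absolute value less than $n_0$. The products with integer exponents $n_i\equiv s_i\pmod N$ form a closed subset of $G$, by (F2). This set does not contain $1$, but its closure does, a contradiction. \hfill$\Box$

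\begin{lem}\label{overlap}
Let $\ell,m,m'\in\cL$ be distinct. There are $u\in Z_m$ and $v\in Z_{m'}$ with the following property. With finitely many exceptions, the $\ol{\langle uv\rangle}$-orbit of a point of $\Cr(\ell)$ contains no other point of $\Cr(\ell)$ and no point of $\Cr(m)\cup\Cr(um')\cup\Cr(u\ell)$.
\end{lem}

{\it Proof.} Distinct axes of $G$ have no common endpoint. Take for $u,v$ high powers of generators, and put $d=uv$. The axis of $d$ is close to a geodesic that joins an end of $m'$ to an end of $m$. Since $\cL$ is locally finite, this axis is not in $\cL$.

By ping-pong, every nontrivial reduced word in $u,v$ moves $\ell$ into a small neighborhood of an end of $m$ or $m'$. So it does not send $\ell$ to $\ell$, $m$ or $m'$. Applying this to $d^{-t}$ and $u^{-1}d^{-t}$, we get for $\ell_1\in\{\ell,m,um',u\ell\}$ and $t\in\Z$:
$$d^t\ell_1\neq\ell\quad\text{unless}\quad(\ell_1,t)=(\ell,0).\eqno(8.1)$$

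Now let $n\in\Cr(\ell)\cap d^t\Cr(\ell_1)$, where $t\in\hZ$ and $(\ell_1,t)\neq(\ell,0)$. Write $n=z_0n_0=d^tz_1n_1$, where $z_0\in\ol Z_\ell$, $z_1\in\ol Z_{\ell_1}$, and the lines $n_0,n_1\in\cL$ cross $\ell,\ell_1$ respectively. Then
$$z_0^{-1}\cdot d^t\cdot z_1\cdot y\in G\quad\text{for some }y\in\ol Z_{n_1}.$$

We check that no pair of these factors is as in Lemma~\ref{big}. A pair involving $d^t$ would put the axis of $d$ in $\cL$. The pair $(z_1,y)$ would give $\ell_1=n_1$. The pair $(z_0^{-1},y)$ would give $\ell=n$. The pair $(z_0^{-1},z_1)$ would contradict (8.1).

So all four factors lie in $G$. Then $t\in\Z$, and $n$ is a line of $\cL$ that crosses both $\ell$ and $d^t\ell_1\neq\ell$. The lines crossing $\ell$ accumulate only at the ends of $\ell$. The lines $d^t\ell_1\neq\ell$ accumulate only at the ends of the axis of $d$, so they all avoid a neighborhood of the ends of $\ell$. Hence there are only finitely many such $n$. \hfill$\Box$

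\section{Appendix B: Recognizing boundaries of cores}

\begin{lem}\label{boundary}
Let $H_1,H_2\leqslant G$ be finitely generated, noncyclic and of infinite index. Let $\varphi\in\bA$ satisfy $\varphi(\ol H_1)=\ol H_2$. Then the oriented boundary loops $b_i$ and $b_i'$ of their convex cores can be paired so that $\varphi(b_i)$ is conjugate to $b_i'$.
\end{lem}

{\it Proof.} We count boundary components in coverings, as is customary in anabelian geometry. Let $K_1\leqslant H_1$ and $K_2\leqslant H_2$ be finite index subgroups with $\varphi(\ol K_1)=\ol K_2$. By (F1), the core of $K_i$ embeds in $S_V$ for every small enough open $V\geqslant\ol K_i$. Hence $\varphi$ preserves the $\hZ$-valued intersection forms of the two cores. The rank of the radical is one less than the number of boundary components, so these numbers agree.

Let $Q$ be a finite quotient of $\ol H_1\cong\ol H_2$, and let $q_i,q_i'$ be the images of $b_i,b_i'$. We have shown that every subgroup of $Q$ has equally many orbits on $\bigsqcup Q/\langle q_i\rangle$ and on $\bigsqcup Q/\langle q_i'\rangle$. So these sets have the same permutation character.

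Permutation characters induced from nonconjugate cyclic subgroups are linearly independent. Therefore the groups $\langle q_i\rangle$ and $\langle q_i'\rangle$ are conjugate in pairs. By compactness, for a suitable pairing, $\varphi(b_i)$ is conjugate in $\ol H_2$ to $(b_i')^{\lambda_i}$ with $\lambda_i\in\hZ^\times$.

Now choose $K_1,K_2$ with cores of positive genus. The same exponents occur for their boundary loops. So $\varphi$ induces an isomorphism between the groups $H_2(\ol K_i,\partial;\hZ)\cong\hZ$, which multiplies the fundamental class by some $\lambda$. The boundary map shows that $\lambda_i=\lambda$ for all $i$.

The cup product pairing on classes that vanish on the boundary is multiplied by $\lambda$. This pairing is dual to the intersection form modulo its radical, which is unimodular, nonzero and preserved by $\varphi$. Hence $\lambda=1$. \hfill$\Box$

\begin{lem}\label{normalizer}
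Let $W$ be a component of the complement of a multicurve in $S$, and let $P=\pi_1(W)$. Then $\ol P$ is its own normalizer in $\hG$.
\end{lem}

{\it Proof.} Suppose that $g$ normalizes $\ol P$. For an open normal subgroup $N$ of $\hG$, let $W_N\subseteq S_N$ be the component over $W$ with group $P\cap N$. If $N$ is small, then $W_N$ has positive genus. So the image of $H_1(W_N;k)$ in $H_1(S_N;k)$ is not isotropic.

The deck transformation $gN$ preserves this image. Hence it cannot move $W_N$ off itself, and $g\in\ol PN$. As $N$ is arbitrarily small, $g\in\ol P$. \hfill$\Box$

\end{document}
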